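\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[equation]{Remark}
\newtheorem{Example}[equation]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\first}{\operatorname{first}}
\newcommand{\last}{\operatorname{last}}
\newcommand{\Span}{\operatorname{span}}

\begin{document}

\title[Betti numbers of periodic Hamiltonian flows]
{Betti numbers of periodic Hamiltonian flows with isolated fixed points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a compact Hamiltonian $S^1$-space with isolated fixed points, in any
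dimension, we bound each intermediate even Betti number from below in terms of
the second. We then determine how much of Tolman's unimodality question
follows from equivariant cohomology. Morse theory, localization, Chern classes
and positivity of the Duistermaat-Heckman measure force unimodality if and only
if the dimension is at most ten. The counterexamples are algebraic objects, the
smallest of which consists of seventeen points on a twisted cubic. We do not
show that they come from manifolds.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let the circle act on a compact connected symplectic manifold $(M,\omega)$ of
dimension $2n \geq 4$, with a moment map $\Phi : M \to \R$, and suppose that
the fixed points are isolated. Then $\Phi$ is a perfect Morse function, and the
Betti number $b_{2j}$ counts the fixed points of index $2j$.

Karshon \cite{K} proved that in dimension four every such space is a K\"ahler
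toric variety. In dimension six there may be no invariant K\"ahler structure
\cite{T}. Two questions from the problem list \cite[Problems 4.2, 4.3]{BIRS}
ask whether the cohomology nevertheless behaves as in the K\"ahler case.
Karshon asked whether $(M,\omega)$ has the hard Lefschetz property. Tolman
asked whether, at least, the even Betti numbers are \emph{unimodal}:
$$ b_0 \leq b_2 \leq b_4 \leq \ldots \leq b_{2\lfloor n/2 \rfloor}. $$
Cho and Kim \cite{CK} proved unimodality in dimension eight, and Cho \cite{C}
recently proved it in dimension ten. In dimension twelve $b_2 \leq b_4$ is
known, and \cite{C} ends by proposing a way to approach $b_4 \leq b_6$. The
proofs in \cite{CK,C} are carried out inside the equivariant cohomology ring.

This paper has a positive part and a negative part. The positive part
(section \ref{sec:lower}) gives inequalities that hold in all dimensions.

\begin{Theorem} \label{thm:lower}
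Let $M$ be a compact connected Hamiltonian $S^1$-space of dimension $2n$ with
isolated fixed points.
\begin{enumerate}
\item For all $0<k<n$ we have $2b_{2k} \geq 1+b_2$. More generally, if
$a \geq 1$, $k \geq 0$, and $a+k \leq n/2$, then
$$ b_{2k+2} + \ldots + b_{2k+2a} \ \geq \
   \frac{a}{a+1}\,(b_0 + b_2 + \ldots + b_{2a}). $$
\item If $H^{2n-2}(M;\R)$ is spanned by products of classes of degree two, then
$b_{2k} \geq b_2$ for all $0<k<n$.
\end{enumerate}
\end{Theorem}

We know of no earlier lower bound for $b_4$ in terms of $b_2$ in dimensions
fourteen and above.

For the negative part, we list in section \ref{sec:formal} the standard
properties of the real equivariant cohomology ring: Kirwan's injectivity
theorem, the localization formula, Poincar\'e duality, the bases that come from
Morse theory, the Chern classes, and the positivity of the Duistermaat-Heckman
measure. We call an algebraic object with these properties a \emph{formal
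Hamiltonian $S^1$-space}. In section \ref{sec:cubic} we show that Cho's theorem
is the exact limit of what these properties imply.

\begin{Theorem} \label{thm:formal}
All formal Hamiltonian $S^1$-spaces of dimension $2n$ have unimodal Betti
numbers if and only if $2n \leq 10$. For every $n \geq 6$ there is a formal
Hamiltonian $S^1$-space of dimension $2n$ with
$$ (b_0,b_2,\ldots,b_{2n}) = (1,2,4,3,\ldots,3,4,2,1). $$
\end{Theorem}

The new assertion is the second one. It shows that from dimension twelve on
neither question has a positive answer that uses only the listed properties.

These results fall short of deciding either question for manifolds. We do not
construct a symplectic manifold with the Betti numbers of Theorem
\ref{thm:formal}, and we do not prove that there is none. Remark
\ref{rem:missing} lists the information that a formal space omits.

\medskip
\noindent\textbf{Sources of the ideas.}
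Regarding the fixed point set as a configuration of points whose coordinate
ring is the equivariant cohomology is a known point of view; see \cite{GM}.
From this point of view Theorem \ref{thm:lower} is a version of Castelnuovo's
inequality for Hilbert functions \cite{H}. Fixed points need not be in uniform
position, as that inequality requires, so we use instead the linear analogue of
Kneser's addition theorem \cite{HLX,MZ}. The duality between polynomials of
complementary degrees in section \ref{sec:cubic} is classical. Proposition
\ref{prop:ten} and its proof are due to Cho and Kim and to Cho.

\medskip
\noindent\textbf{Related works.}
The closest work is \cite{C}, which also proves inequalities between sums of
Betti numbers in higher dimensions, among them $b_2 \leq b_{2m}$ in dimension
$4m+2$. Further inequalities follow from the signature formula of Jones and
Rawnsley \cite{JR}; see Li and Ren \cite{LR}. For toric manifolds, part 2 of
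Theorem \ref{thm:lower} implies Barnette's lower bound for the number of
vertices \cite{B}, in the case of Delzant polytopes.

\medskip
\noindent\textbf{Conventions.}
Cohomology has real coefficients. Near a fixed point $p$ with weights $w_i$,
the moment map is $\Phi(p) + \frac12 \sum w_i |z_i|^2$. For a finite set $X$,
the algebra of real functions on $X$ is denoted $\R^X$. For subspaces
$A,B \subseteq \R^X$, the span of all products $\alpha\beta$ with
$\alpha \in A$ and $\beta \in B$ is denoted $AB$.

\section{Formal spaces} \label{sec:formal}

\subsection{The definition}

Let $X$ be the fixed point set of $M$. A class in $H^{2j}_{S^1}(M)$ restricts
at $p \in X$ to $\alpha(p)u^j$, where $u$ generates $H^2(BS^1)$. By Kirwan's
injectivity theorem \cite{Ki}, the function $\alpha$ determines the class. So
we may identify $H^{2j}_{S^1}(M)$ with a subspace $F_j$ of $\R^X$, and
multiplication by $u$ becomes an inclusion $F_j \subseteq F_{j+1}$.

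\begin{Definition} \label{def:formal}
Let $n \geq 2$. A \emph{formal Hamiltonian $S^1$-space} of dimension $2n$, or
\emph{formal space}, consists of a finite set $X$, a function
$\Phi : X \to \R$, a list of $n$ nonzero real \emph{weights} at each point of
$X$, and subspaces $F_0 \subseteq F_1 \subseteq \ldots$ of $\R^X$ with
$F_j = \R^X$ for $j \geq n$. Denote by $\mu(p)$ the number of negative weights
at $p$ and by $e(p)$ the product of all the weights at $p$, and set
$$ \langle \alpha,\beta \rangle = \sum_{p \in X} \frac{\alpha(p)\beta(p)}{e(p)} . $$
The following conditions are required.
\begin{enumerate}
\item[(A1)] $F_0$ consists of the constants, $\Phi \in F_1$, and
$F_jF_k \subseteq F_{j+k}$.
\item[(A2)] $F_j^\perp = F_{n-1-j}$ for $0 \leq j \leq n-1$.
\item[(A3)] For each $p \in X$ there are functions $\alpha_p \in F_{\mu(p)}$
and $\alpha'_p \in F_{n-\mu(p)}$, nonzero at $p$, such that $\alpha_p$ vanishes
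at all other $q$ with $\Phi(q) \leq \Phi(p)$, and $\alpha'_p$ vanishes at all
other $q$ with $\Phi(q) \geq \Phi(p)$. For every $j$, each of the sets
$\{\alpha_p \mid \mu(p) \leq j\}$ and $\{\alpha'_p \mid n-\mu(p) \leq j\}$ is a
basis of $F_j$.
\item[(A4)] The $j$th elementary symmetric function of the weights lies in $F_j$.
\item[(A5)] The function
$$ V(t) = \sum_{\Phi(p)<t} \frac{(t-\Phi(p))^{n-1}}{e(p)} $$
is positive for $\min \Phi < t < \max \Phi$.
\end{enumerate}
The \emph{cohomology ring} of the formal space is $\bigoplus_j H^{2j}$, where
$H^{2j} = F_j/F_{j-1}$ and $F_{-1}=0$. Its \emph{Betti numbers} are
$b_{2j} = \dim H^{2j}$.
\end{Definition}

By (A3), $b_{2j}$ is the number of points with $\mu=j$, and
$b_{2j} = b_{2n-2j}$. There is one point with $\mu=0$, which is the only
minimum of $\Phi$, and one with $\mu=n$, which is the only maximum. The sign of
$e(p)$ is $(-1)^{\mu(p)}$.

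\begin{Lemma} \label{lem:manifold}
A compact connected Hamiltonian $S^1$-space with isolated fixed points gives a
formal space with the same cohomology ring.
\end{Lemma}

\begin{proof}
We have $H^*(M) = H^*_{S^1}(M)/(u)$ by \cite{Ki}, which identifies the
cohomology rings. The equivariant extension of $[\omega]$ gives $\Phi \in F_1$,
and the equivariant Chern classes give (A4). Condition (A3) is equivariant
Morse theory for $\Phi$ and for $-\Phi$; see \cite{Ki} and
\cite[Lemma 2.5]{GT}. The localization formula \cite{AB} shows that $F_j$ and
$F_{n-1-j}$ are orthogonal. By Poincar\'e duality their dimensions add up to
$|X|$, so (A2) holds. Finally, $V(t)/(n-1)!$ is the density of the
Duistermaat-Heckman measure \cite{GLS}. It is continuous, and it is positive at
every non-extremal value of $\Phi$ because the corresponding level set contains
a regular point.
\end{proof}

\begin{Lemma} \label{lem:support}
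Let $0 \neq \alpha \in F_j$. The points of the support of $\alpha$ at which
$\Phi$ is smallest have $\mu \leq j$, and those at which $\Phi$ is largest have
$\mu \geq n-j$.
\end{Lemma}

\begin{proof}
Write $\alpha = \sum_{\mu(p) \leq j} c_p\alpha_p$, and let $t$ be the smallest
value of $\Phi(p)$ with $c_p \neq 0$. Then $\alpha$ vanishes below the level
$t$, and on this level it is nonzero exactly where $c_p \neq 0$. For the second
claim use the functions $\alpha'_p$.
\end{proof}

\subsection{Dimensions up to ten}

We reproduce the arguments of \cite{CK} and \cite{C}, in order to show that
they apply to formal spaces.

\begin{Proposition}[Cho--Kim, Cho] \label{prop:ten}
A formal space of dimension $2n \leq 10$ has unimodal Betti numbers.
\end{Proposition}

\begin{proof}
Since $\Phi$ is not constant, $b_0 \leq b_2$. Suppose that $n$ is $4$ or $5$
and that $b_2>b_4$. Then $\dim F_1 > b_0+b_4$, so some nonzero $\alpha \in F_1$
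vanishes at all the points where $\mu$ is $0$ or $2$. By Lemma
\ref{lem:support}, the support of $\alpha$ contains a point with $\mu=1$.

If $n=4$, the sum $\langle \alpha^2, \max\Phi - \Phi \rangle$ vanishes by (A2).
But its nonzero terms come from points with odd $\mu$, so they are negative,
and there is at least one of them.

Let $n=5$, let $U$ be the set of points with $\mu=4$, and let $S$ be the
support of $\alpha$ minus $U$. The set $S$ is not empty, and $e<0$ on $S$.
Triangular elimination turns the functions $\alpha'_q$, $q \in U$, into
functions $\eta_q \in F_1$ such that $\eta_q(q)=1$, and such that $\eta_q$
vanishes on the rest of $U$ and at all $p \neq q$ with $\Phi(p) \geq \Phi(q)$.
The function $\beta = 1-\sum_q \eta_q$ vanishes on $U$, and
$\langle \alpha^2,\beta^2 \rangle = 0$, so $\beta$ vanishes on $S$. Set
$$ \zeta_t = \sum_{q \in U,\ \Phi(q)>t} \eta_q, \qquad
   G = \int_{\min \Phi}^{\infty} \zeta_t^2\,dt - (\Phi - \min\Phi) \ \in F_2 . $$
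Then $G=0$ on $U$. For $p \in S$ we have $\zeta_t(p)=1$ for all $t$ up to a
value larger than $\Phi(p)$, so $G(p)>0$. Hence
$\langle \alpha^2,G \rangle <0$, contradicting (A2).
\end{proof}

\section{Lower bounds in every dimension} \label{sec:lower}

We prove Theorem \ref{thm:lower} for formal spaces; by Lemma \ref{lem:manifold}
this suffices. The following form of Kneser's theorem is contained in
\cite{MZ}. For the reader's convenience we prove it in appendix
\ref{app:kneser}.

\begin{Lemma} \label{lem:kneser}
Let $A$ and $B$ be subspaces of $\R^X$ that contain the constants, and let
$K = \{ f \in \R^X \mid f \cdot AB \subseteq AB \}$. Then there is a partition
$X = X_1 \cup \ldots \cup X_h$ whose indicator functions $\chi_1,\ldots,\chi_h$
form a basis of $K$, and
$$ \dim AB \ \geq \ \sum_{i=1}^h \big( \dim A|_{X_i} + \dim B|_{X_i} - 1 \big). $$
\end{Lemma}

Apply this to $A=F_a$ and $B=F_k$. Since $AB \subseteq F_{a+k}$ and
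$\sum_i \dim B|_{X_i} \geq \dim B$, we get
\begin{equation} \label{eq:basic}
 b_{2k+2} + \ldots + b_{2k+2a} \ = \ \dim F_{a+k} - \dim F_k
 \ \geq \ \sum_{i=1}^h \big( \dim F_a|_{X_i} - 1 \big).
\end{equation}
If $h=1$, the right hand side is $b_2+\ldots+b_{2a}$, as unimodality would
predict. Each further piece of the partition may cost one unit, so we need to
control the pieces. Morse theory shows that they are large.

\begin{Lemma} \label{lem:pieces}
If $j := a+k \leq n/2$, then $\Phi$ takes at least $j+2$ values on each $X_i$.
\end{Lemma}

\begin{proof}
Otherwise there is a polynomial $P$ of degree at most $j$ such that
$\psi = \chi_i P(\Phi)$ is the indicator function of a non-empty subset of one
level of $\Phi$. By (A1), $P(\Phi) \in F_aF_k$. Since $\chi_i \in K$, it
follows that $\psi \in F_aF_k \subseteq F_j$. By Lemma \ref{lem:support}, every
point in the support of $\psi$ satisfies $n-j \leq \mu \leq j$, so $\mu=n/2$
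there. Therefore all the nonzero terms of $\langle \psi,1 \rangle$ have the
same sign. This contradicts (A2), because $j \leq n-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}, part 1]
By Lemma \ref{lem:pieces}, the functions $1,\Phi,\ldots,\Phi^a$ are linearly
independent on $X_i$. So $a_i := \dim F_a|_{X_i}$ is at least $a+1$, and
$a_i-1 \geq \frac{a}{a+1}\,a_i$. Since
$\sum_i a_i \geq \dim F_a = b_0+\ldots+b_{2a}$, the general inequality follows
from \eqref{eq:basic}. The case $a=1$ gives $2b_{2k} \geq 1+b_2$ for
$0<k \leq n/2$, and the remaining values of $k$ follow from
$b_{2k}=b_{2n-2k}$.
\end{proof}

The loss can also be bounded in terms of the ring structure. Let
$$ \Ann_k = \{ f \in H^2 \mid f \cdot H^2 \cdot H^{2k-2} = 0 \}. $$

\begin{Proposition} \label{prop:ann}
For $0<k<n$ we have $b_{2k} \geq b_2 - \dim \Ann_k$.
\end{Proposition}

\begin{proof}
Use $A=F_1$ and $B=F_{k-1}$ in \eqref{eq:basic}. The space
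$\bigoplus_i F_1|_{X_i}$ contains both $F_1$ and $K$, and $\dim K = h$. Hence
$$ b_{2k} \ \geq \ \dim (F_1+K) - h \ = \ 1+b_2 - \dim (F_1 \cap K). $$
If $f \in F_1 \cap K$, then $f F_1F_{k-1} \subseteq F_1F_{k-1} \subseteq F_k$,
so the class of $f$ in $H^2$ lies in $\Ann_k$. Therefore
$\dim (F_1 \cap K) \leq 1+\dim \Ann_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}, part 2]
Let $0<k<n$. A class $f \in \Ann_k$ annihilates every product of $k$ classes of
degree two, and hence every product of $n-1$ such classes. By the hypothesis it
annihilates $H^{2n-2}$. The pairing of $H^2$ with $H^{2n-2}$ is nondegenerate
by (A2), so $f=0$. Now apply Proposition \ref{prop:ann}.
\end{proof}

\begin{Remark}
Part 2 does not follow from Poincar\'e duality alone. Stanley \cite{S} found a
Poincar\'e duality algebra, generated in its lowest positive degree, whose
graded pieces have dimensions $1,13,12,13,1$.
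\end{Remark}

\begin{Corollary}
The number of fixed points is at least $2+\frac12(n-1)(1+b_2)$. Under the
hypothesis of part 2 it is at least $2+(n-1)b_2$, and this value is attained by
the blow-ups of $\CP^n$ at fixed points.
\end{Corollary}

\begin{Corollary}
A compact connected twelve dimensional Hamiltonian $S^1$-space with isolated
fixed points satisfies $b_4 \leq 3b_6-2$.
\end{Corollary}

\begin{proof}
By \cite{JR}, the signature is $\sum_j (-1)^j b_{2j} = 2-2b_2+2b_4-b_6$. It is
at most $b_6$, so $b_4 \leq b_2+b_6-1$. By Theorem \ref{thm:lower},
$b_2 \leq 2b_6-1$.
\end{proof}

\section{Existence: points on a twisted cubic} \label{sec:cubic}

Fix $n \geq 6$. We construct a formal space with the Betti numbers of Theorem
\ref{thm:formal}. Together with Proposition \ref{prop:ten}, this proves the
theorem.

Here is a preview. We take $3n-1$ points on the real line, and we filter the
functions on them by the degree, in steps of three. This filtration satisfies
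(A1) and (A2), and its Betti numbers are $1,3,\ldots,3,1$. We place the points
so that the signs that (A3) requires are wrong at only two of them: the third
from the bottom and the third from the top. Replacing the first step of the
filtration by a suitable hyperplane corrects both signs, and moves one unit from
$b_2$ to $b_4$.

\subsection{The points} \label{subsec:points}

Let $D = x^2-1$ and $N = x^3-3x$, and let
$$ \Phi = \frac{N}{D} = x - \frac{1}{x-1} - \frac{1}{x+1} . $$
This function is an increasing bijection onto $\R$ from each of the intervals
$$ I_1 = (-\infty,-1), \qquad I_2 = (-1,1), \qquad I_3 = (1,\infty). $$
Let $R$ be a large rational number, to be fixed in \S\ref{subsec:DH}, and let
$$ s = -\,\frac{60R^2+89R+75}{36R^2+127R+37} . $$
As $R \to \infty$ we have $s \to -5/3$. Note that $\Phi(-3)=-9/4$,
$\Phi(-5/3)=5/24$, and $\Phi(7)=161/24$.

Our set $X$ consists of rational numbers $x_0,\ldots,x_{3n-2}$, numbered so
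that $\Phi$ is strictly increasing. The first three are $-R$, $-5$, $-3$, and
the last three are $s$, $7$, $R$. The other $3n-7$ points are chosen
independently of $R$, with values of $\Phi$ in $(-2,0)$, in the intervals
prescribed by the following table. The table also defines a function $\mu$ on
$X$. Its middle column is repeated for $j=2,\ldots,n-2$.
$$
\begin{array}{c|cccc|ccc|cccc}
 & x_0 & x_1 & x_2 & x_3 & x_{3j-2} & x_{3j-1} & x_{3j}
 & x_{3n-5} & x_{3n-4} & x_{3n-3} & x_{3n-2} \\ \hline
 & I_1 & I_1 & I_1 & I_1 & I_1 & I_2 & I_3 & I_1 & I_1 & I_3 & I_3 \\
\mu & 0 & 1 & 2 & 1 & j & j & j & n-1 & n-2 & n-1 & n
\end{array}
$$
The numbers of points with $\mu=0,1,\ldots,n$ are $1,2,4,3,\ldots,3,4,2,1$.
From left to right along the real line, the values of $\mu$ are
\begin{equation} \label{eq:arcs}
\begin{array}{lll}
\text{in } I_1: & 0,1,2,1,\ 2,3,\ldots,n-2,\ n-1,n-2 & (n+3 \text{ points}), \\
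\text{in } I_2: & 2,3,\ldots,n-2 & (n-3 \text{ points}), \\
\text{in } I_3: & 2,3,\ldots,n-2,\ n-1,n & (n-1 \text{ points}).
\end{array}
\end{equation}

Let $\Pi(x) = \prod_{p \in X} (x-p)$, and define a function $e$ on $X$ by
\begin{equation} \label{eq:e}
 \frac{1}{e(p)} = (-1)^n R^2 \, \frac{D(p)^{n-1}}{\Pi'(p)} .
\end{equation}
In \S\ref{subsec:weights} we will find weights that give rise to these
functions $\mu$ and $e$. Until then, $\langle \, , \rangle$ denotes the pairing
defined by \eqref{eq:e}.

\begin{Lemma} \label{lem:signs}
The sign of $e(p)$ is $(-1)^{\mu(p)}$.
\end{Lemma}

\begin{proof}
Number the points from left to right, starting with $0$. At the $i$th point,
$(-1)^n\Pi'$ has the sign $(-1)^i$. The factor $D^{n-1}$ is positive on $I_1$
and $I_3$, and has the sign $(-1)^{n-1}$ on $I_2$. The leftmost points in the
three intervals have the numbers $0$, $n+3$, and $2n$. So in each interval $e$
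is positive at the leftmost point and then alternates in sign. By
\eqref{eq:arcs}, so does $(-1)^\mu$.
\end{proof}

The choice of $s$ is explained by the following lemma. Let
$$ P_- = (x+R)(x+5)(x+3), \qquad P_+ = (x-R)(x-7)(x-s). $$
These cubics vanish at the three lowest and the three highest points of $X$,
respectively.

\begin{Lemma} \label{lem:dependent}
The polynomials $D$, $N$, $P_-$ are linearly independent, and $P_+$ lies in
their span.
\end{Lemma}

\begin{proof}
For a polynomial $Q$ of degree at most three in which $x^3$ has the coefficient
$q$, set $v(Q) = (Q(1)+2q,\ Q(-1)-2q)$. The linear map $v$ is onto $\R^2$, and
its kernel is spanned by $D$ and $N$. We have
\begin{align*}
 v(P_-) &= \big(24R+26,\ 8R-10\big) \neq 0, \\
 v(P_+) &= \big(6(R-1)(1-s)+2,\ -8(R+1)(1+s)-2\big).
\end{align*}
The determinant of these two vectors is
$$ -4\big( (36R^2+127R+37)\,s + 60R^2+89R+75 \big) = 0. \qedhere $$
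\end{proof}

\subsection{The filtration}

For $0 \leq j \leq n-1$ let
$$ E_j = \{ Q/D^j \mid Q \text{ is a polynomial of degree at most } 3j \}. $$
Since $3j<|X|$, we may regard $E_j$ as a subspace of $\R^X$, of dimension
$3j+1$. We have $1,\Phi \in E_1$, and $E_jE_k \subseteq E_{j+k}$ for
$j+k \leq n-1$. By Lagrange interpolation, $\sum_{p \in X} Q(p)/\Pi'(p)=0$
whenever $\deg Q \leq |X|-2 = 3n-3$. Hence $E_j$ is orthogonal to $E_{n-1-j}$.
Their dimensions add up to $3n-1$, so
\begin{equation} \label{eq:Edual}
 E_j^\perp = E_{n-1-j}.
\end{equation}

Define
$$ F_1 = \Span \{ 1,\ \Phi,\ P_-/D \}, \qquad F_{n-2} = F_1^\perp, $$
let $F_j=E_j$ for all other $j \leq n-1$, and let $F_j=\R^X$ for $j \geq n$.
By Lemma \ref{lem:dependent}, $F_1$ is a hyperplane in $E_1$ that contains
$P_+/D$. By \eqref{eq:Edual}, we have
$E_{n-2} \subset F_{n-2} \subset E_{n-1}$. So the $F_j$ form an increasing
sequence, and (A2) holds.

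\begin{Lemma}
Condition (A1) holds.
\end{Lemma}

\begin{proof}
Only the inclusions $F_jF_k \subseteq F_{j+k}$ with $j+k \leq n-1$ need a
proof. By (A2), we must show that
$$ \sum_{p \in X} \frac{\alpha(p)\beta(p)\gamma(p)}{e(p)} = 0 $$
for $\alpha \in F_j$, $\beta \in F_k$, and $\gamma \in F_l$, when $j+k+l=n-1$.
If none of $j,k,l$ is equal to $n-2$, the three functions lie in $E_j$, $E_k$,
and $E_l$, and the claim follows from \eqref{eq:Edual}. If one of them is equal
to $n-2$, the other two are $1$ and $0$, and the claim is the definition of
$F_{n-2}$.
\end{proof}

\begin{Lemma}
Condition (A3) holds for the function $\mu$ of \S\ref{subsec:points}.
\end{Lemma}

\begin{proof}
Order $X$ by the values of $\Phi$, which are distinct. Say that a nonzero
function \emph{begins} at the lowest point of its support and \emph{ends} at
the highest. For a subspace $F \subseteq \R^X$, let $\first(F)$ be the set of
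points at which its nonzero elements begin, and let $\last(F)$ be the set of
points at which they end. By Gaussian elimination, each of these sets has
$\dim F$ elements. A function that begins at $p$ is not orthogonal to a
function that ends at $p$. Counting dimensions, we get
\begin{equation} \label{eq:firstlast}
 \first(F^\perp) = X \smallsetminus \last(F).
\end{equation}

We claim that $\first(F_j) = \{ \mu \leq j \}$ for $0 \leq j \leq n-1$.

A nonzero element of $E_j$ has at most $3j$ zeros in $X$, so
$\first(E_j) = \{x_0,\ldots,x_{3j}\}$. By the table, this proves the claim for
all $j$ other than $1$ and $n-2$.

The functions $1$, $\Phi-\Phi(x_0)$, and $P_-/D$ begin at $x_0$, $x_1$, and
$x_3$. This proves the claim for $j=1$.

The functions $1$, $\Phi-\Phi(x_{3n-2})$, and $P_+/D$ also lie in $F_1$. They
end at $x_{3n-2}$, $x_{3n-3}$, and $x_{3n-5}$, which are the points with
$\mu \geq n-1$. By \eqref{eq:firstlast}, this proves the claim for $j=n-2$.

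By (A2) and \eqref{eq:firstlast}, the claim implies that
$\last(F_j) = \{ \mu \geq n-j \}$. Both descriptions trivially hold for $j=n$
as well. Now choose $\alpha_p \in F_{\mu(p)}$ that begins at $p$ and
$\alpha'_p \in F_{n-\mu(p)}$ that ends at $p$. Functions that begin at distinct
points, or end at distinct points, are linearly independent, so we obtain the
required bases.
\end{proof}

\subsection{The Duistermaat-Heckman measure} \label{subsec:DH}

\begin{Lemma}
If $R$ is sufficiently large, condition (A5) holds.
\end{Lemma}

\begin{proof}
For $\Phi(-R) < t \leq \Phi(-5)$, the sum $V(t)$ has one term, and it is
positive.

By (A1) and (A2), the sum of $(t-\Phi(p))^{n-1}/e(p)$ over all of $X$ is zero.
So for $\Phi(7) \leq t < \Phi(R)$ we have
$$ V(t) = (-1)^n \, \frac{(\Phi(R)-t)^{n-1}}{e(R)} , $$
which is positive by Lemma \ref{lem:signs}.

It remains to consider the fixed interval $\Phi(-5) \leq t \leq \Phi(7)$. Write
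$\Pi = (x^2-R^2)\,\Pi_0$. As $R \to \infty$, the $3n-3$ roots of the monic
polynomial $\Pi_0$ converge to distinct limits, different from $\pm 1$. By
\eqref{eq:e}, the numbers $1/e(p)$ for $p \neq \pm R$ remain bounded, and so
does the contribution of these points to $V(t)$. The point $R$ does not
contribute. At the point $-R$ we have
$$ \frac{1}{e(-R)} = \frac{R^2 (R^2-1)^{n-1}}{2R\,|\Pi_0(-R)|}
   \sim \frac{R^{2-n}}{2}
   \qquad \text{and} \qquad (t-\Phi(-R))^{n-1} \sim R^{n-1}, $$
uniformly in $t$. So $V(t) \to \infty$ uniformly on the interval.
\end{proof}

We now fix such an $R$.

\subsection{The weights} \label{subsec:weights}

We first choose the Chern classes, and then obtain the weights as the roots of
the Chern polynomial.

\begin{Lemma} \label{lem:gamma}
For each $0 \leq j \leq n$ there is a nowhere vanishing function
$\gamma_j \in F_j$ whose sign at $p$ is $(-1)^{\min(j,\mu(p))}$. We may take
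$\gamma_0=1$ and $\gamma_n=e$.
\end{Lemma}

\begin{proof}
The choice $\gamma_n=e$ works by Lemma \ref{lem:signs}. Take
$\gamma_1 = c-\Phi$, where $\Phi(x_0)<c<\Phi(x_1)$.

For $j=n-1$, we need $\gamma_j/e$ to be negative at $x_{3n-2}$ and positive
elsewhere. The only condition for lying in $F_{n-1}$ is that the values of
$\gamma_j/e$ add up to zero, so this can be arranged.

For $2 \leq j \leq n-2$, we take $\gamma_j = Q/D^j$, where the polynomial $Q$
must have the sign of $(-1)^{\min(j,\mu)}D^j$ at each point of $X$. By
\eqref{eq:arcs}, this sign changes $j+2$ times within $I_1$, and $j-2$ times
within each of $I_2$ and $I_3$. It does not change between consecutive
intervals. So $Q$ can be taken of degree $3j-2$, with one root at each change
of sign. Then $\gamma_j \in E_j \subseteq F_j$.
\end{proof}

\begin{Lemma}
There are weights at the points of $X$ that satisfy (A4), such that $\mu(p)$ of
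the weights at $p$ are negative and the product of all of them is $e(p)$.
\end{Lemma}

\begin{proof}
Let $\rho$ be a large number, and set $c_j = \rho^{\,j(n-j)}\gamma_j \in F_j$.
Then $c_0=1$ and $c_n=e$. Define the weights at $p$ to be the roots of
$$ C_p(T) = \sum_{i=0}^n (-1)^i c_i(p)\,T^{n-i}. $$
Their elementary symmetric functions are the numbers $c_j(p)$. We must check
that the roots are real, and count the negative ones.

Fix $1 \leq j \leq n$, and substitute $T = \rho^{\,n+1-2j}\,y$. The exponent of
$\rho$ in the $i$th term becomes $(n-i)(n+1-2j+i)$. It is largest exactly for
$i=j-1$ and $i=j$. After dividing by this power of $\rho$ and letting
$\rho \to \infty$, we obtain the polynomial
$$ (-1)^{j-1}\, y^{n-j}\,\big(\gamma_{j-1}(p)\,y - \gamma_j(p)\big). $$
Its nonzero root is simple. So for large $\rho$ the polynomial $C_p$ has a real
root
$$ w_j(p) = (1+o(1))\,\rho^{\,n+1-2j}\,\gamma_j(p)/\gamma_{j-1}(p). $$
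These $n$ roots have different orders of magnitude, so they are all the roots.
By Lemma \ref{lem:gamma}, $w_j(p)$ is negative exactly when $j \leq \mu(p)$.
\end{proof}

We have verified (A1)--(A5). The Betti numbers count the points with given
$\mu$, so they are $1,2,4,3,\ldots,3,4,2,1$. This completes the proof of
Theorem \ref{thm:formal}. \qed

\begin{Example}
For $n=6$ there are seventeen points, and the Betti numbers are
$1,2,4,3,4,2,1$. The space $E_1$ embeds the points in a twisted cubic.
Multiplication by the class of $\Phi$ cannot be injective from $H^4$ to $H^6$,
so the hard Lefschetz property fails.

The approach to dimension twelve proposed at the end of \cite{C} is to show
that a class in $H^4_{S^1}(M)$ is determined by its values at the points with
$\mu \in \{1,3\}$ and at one more point. Here these are six points, whereas
$\dim F_2 = 7$. So this statement does not follow from (A1)--(A5).
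\end{Example}

\begin{Remark} \label{rem:missing}
In our examples $\Phi$, $e$, the subspaces $F_j$, and the Chern classes can all
be chosen over the rational numbers. The individual weights, however, are only
real. A manifold carries further information: its weights are integers, they
satisfy congruences along the isotropy submanifolds, localization holds in
equivariant $K$-theory, and there are holomorphic curves. We make no claim that
our examples are compatible with any of this. By Theorem \ref{thm:formal}, a
proof of unimodality or of the hard Lefschetz property in dimension twelve or
above, if there is one, has to use some information beyond (A1)--(A5).
\end{Remark}

\appendix

\section{Kneser's theorem for functions on a finite set} \label{app:kneser}

We prove Lemma \ref{lem:kneser}, following \cite{HLX,MZ}.

A subalgebra of $\R^X$ that contains $1$ consists of the functions that are
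constant on the pieces of some partition of $X$. In particular, there are only
finitely many such subalgebras, and $K$ is one of them. The space $AB$ is the
direct sum of its restrictions $(A|_{X_i})(B|_{X_i})$. A function on $X_i$ that
preserves the $i$th summand extends by zero to an element of $K$, so it is
constant. Hence we may assume that $K$ consists of the constants, and we must
show that $\dim AB \geq \dim A + \dim B - 1$.

\begin{Lemma} \label{lem:transform}
Let $A$ and $B$ be any subspaces of $\R^X$ that contain $1$. Then there are a
subalgebra $H \ni 1$ and a subspace $W$ such that
$$ B \subseteq W \subseteq AB, \qquad HW \subseteq W, \qquad
   \dim W + \dim H \geq \dim A + \dim B. $$
\end{Lemma}

\begin{proof}
We use induction on $\dim A$. The nowhere vanishing elements of $B$ form a
non-empty open subset, so they span $B$. If $Ay \subseteq B$ for each such
element $y$, then $AB=B$. In this case take $W=B$, and let $H$ be the algebra
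generated by $A$.

Otherwise, choose a nowhere vanishing $y \in B$ with $Ay \not\subseteq B$, and
set
$$ A' = A \cap By^{-1}, \qquad B' = B+Ay. $$
Then $1 \in A' \subsetneq A$, $B \subseteq B'$, and $A'B' \subseteq AB$.
Moreover, $\dim A' + \dim B' = \dim A + \dim B$. The algebra and the subspace
that the induction hypothesis provides for $(A',B')$ also serve for $(A,B)$.
\end{proof}

For each nowhere vanishing $f \in A$, apply Lemma \ref{lem:transform} to
$(f^{-1}A,B)$, and multiply the resulting subspace by $f$. We get a subalgebra
$H_f$ and an $H_f$-invariant subspace $W_f$ with
$$ fB \subseteq W_f \subseteq AB, \qquad
   \dim W_f + \dim H_f \geq \dim A + \dim B. $$
There are finitely many possibilities for $H_f$, and a non-empty open subset of
$A$ is not covered by finitely many proper subspaces. So there is a subalgebra
$H$ such that the functions $f$ with $H_f=H$ span $A$. The sum of the
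corresponding subspaces $W_f$ is then all of $AB$, so $H \subseteq K$ and
$\dim H=1$. For any of these $f$,
$$ \dim AB \ \geq \ \dim W_f \ \geq \ \dim A + \dim B - 1. \qquad \qed $$

\end{document}
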